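\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\tensor}{\otimes}
\newcommand{\pow}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
  Let $G$ be a linear algebraic group over an algebraically closed
  field, and let the unipotent $u \in G$ be the image of the nilpotent
  $X \in \Lie(G)$ under a Springer isomorphism. We show in a few lines
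  that $(\ad X)^n$ and $(\Ad u - 1)^n$ have the same kernel for every
  $n$, so that $\ad X$ and $\Ad u$ have the same Jordan block sizes.
  For quasisimple $G$ in very good characteristic $p$, the equality of
  block sizes is due to McNinch when $u^p=1$, and to Premet and
  Stewart in general.

  The proof compares the stabilizers of $X$ and $u$ over the dual
  numbers. It needs no structure theory, no representation theory, and
  no smoothness of centralizers. The same linear algebra gives
  Fossum's theorem on the representation ring of a formal group law.
\end{abstract}

\title{Adjoint Jordan blocks and dual numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$, and
let $G$ be a quasisimple group over $k$ for which $p$ is very good. A
Springer isomorphism $\theta$ then matches the nilpotent elements of
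$\glie = \Lie(G)$ with the unipotent elements of $G$.

Let $u = \theta(X)$. McNinch \cite[Theorem 10]{Mc02} proved that $\Ad
u$ and $\ad X$ have the same partition if $u^p=1$. His proof goes
through sub-principal homomorphisms, tilting modules, and the good
$A_1$ subgroups of Seitz \cite{Se00}. By two further arguments he
treated elements of any order in the classical groups and in $G_2$
\cite[Theorems 24 and 30]{Mc02}. These three results are all special
cases of Theorem \ref{theorem:main} below. Its proof, in
\S\ref{sub:main}, has two steps. The equivariance of $\theta$, read
over the dual numbers, shows that $\ad X$ and $\Ad u - 1$ commute and
have the same kernel. A one-line induction then shows that their
$n$-th powers have the same kernel.

The closest earlier work is that of Premet and Stewart \cite[Theorem
4.1]{PS18}, who removed the condition $u^p=1$ in very good
characteristic. The groups $\SL_{mp}$, which that hypothesis excludes,
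were handled by Korhonen \cite[Corollary 1.6]{Ko21}, who calculated
both partitions. For the exceptional groups the equality had also been
checked by Lawther; see \cite[\S1]{St16}. So for quasisimple groups
the equality of partitions is not new. What is offered here is a proof
that quotes no theorem on algebraic groups: it uses the map $\theta$
given in the statement, and the definition of $\glie$. In particular,
it never passes through the Lie algebra of the reduced centralizer,
and it applies unchanged to $\SL_{mp}$, where centralizers need not be
smooth.

No priority is claimed for either step taken alone. It is standard
that an equivariant isomorphism preserves stabilizers, and Springer
isomorphisms are used to compare centralizers in \cite{MT09}, for
example. The theorem of Premet and Stewart is quoted here from
\cite[\S1]{Ko21}. We have not been able to consult the text of its
proof, so we cannot compare the two proofs line by line, or exclude
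that the induction occurs there too.

The last two sections are not needed for the main result. In
\S\ref{sec:formal} we recover Fossum's theorem on formal group laws,
and in \S\ref{sec:minuscule} we apply Theorem \ref{theorem:main} to
the minuscule modules of $E_6$ and $E_7$.

As in \cite{Mc02}, the \emph{partition} of a nilpotent or unipotent
linear map means the list of its Jordan block sizes. A nilpotent map
$A$ has exactly
\begin{equation}
  \label{eq:parts}
  \dim \ker A^n - \dim \ker A^{n-1}
\end{equation}
blocks of size at least $n$, so these dimensions determine its
partition.

\section{Linear groups}

From now on, $G$ is any closed subgroup of $\GL_N(k)$, and the
characteristic of $k$ is arbitrary.

\subsection{Dual numbers}
\label{sub:dual}

Let $k[\e] = k[t]/(t^2)$. For an affine variety $Z$, write $Z(k[\e])$
for the set of $k$-algebra homomorphisms $k[Z] \to k[\e]$; these are
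the points of $Z$ with coordinates in $k[\e]$. A morphism of varieties
acts on such points through its comorphism. Hence an identity between
morphisms remains true on $k[\e]$-points, and an isomorphism is
bijective on $k[\e]$-points.

In this language, the Lie algebra of $G$ is
\begin{equation*}
  \glie = \{ Y \in \gl_N(k) \mid 1 + \e Y \in G(k[\e]) \},
\end{equation*}
and the adjoint actions are $(\Ad g)Y = gYg^{-1}$ and $(\ad X)Y =
XY-YX$.

\subsection{Springer isomorphisms}
\label{sub:springer}

Write $\NN$ for the variety of nilpotent matrices in $\glie$, and
$\UU$ for the variety of unipotent matrices in $G$. The group $G$ acts
on both by conjugation. A \emph{Springer isomorphism} is a
$G$-equivariant isomorphism of varieties $\theta:\NN \to \UU$.

For $\GL_N$ and $\SL_N$, the map $X \mapsto 1+X$ is an example. For
the symplectic and orthogonal groups with $p \ne 2$, so is $X \mapsto
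(1-X)(1+X)^{-1}$. More generally, a quasisimple group has a Springer
isomorphism if $p$ is good and does not divide the order of the
fundamental group; see \cite{Sp69}, \cite{BR85}, and the account in
\cite[\S1.1]{Co26}. This includes every very good $p$. (Good means $p
\ne 2$ outside type $A$, $p \ne 3$ in the exceptional types, and $p
\ne 5$ in type $E_8$. Very good means good, with $p \nmid r+1$ in type
$A_r$.) These facts say when the hypothesis of the next theorem is
met; its proof does not use them.

\section{Adjoint Jordan blocks for elements of any order}

\subsection{The main result}
\label{sub:main}

\begin{theorem}
  \label{theorem:main}
  Let $\theta:\NN \to \UU$ be a Springer isomorphism for a linear
  algebraic group $G$, let $X \in \NN$, and put $u = \theta(X)$. Then
  \begin{equation}
    \label{eq:kernels}
    \ker (\ad X)^n = \ker (\Ad u - 1)^n \quad \text{for all } n \ge 1
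  \end{equation}
  as subspaces of $\glie$. In particular, $\ad X$ and $\Ad u$ have the
  same partition.
\end{theorem}

We first isolate the linear algebra, which is valid over any field.

\begin{lem}
  \label{lem:commuting}
  Let $A$ and $B$ be commuting endomorphisms of a vector space. If
  $\ker A = \ker B$, then $\ker A^n = \ker B^n$ for all $n \ge 1$.
\end{lem}

\begin{proof}
  If the assertion holds for $n$, then for each vector $v$,
  \begin{equation*}
    A^n(Av) = 0 \iff B^n(Av) = 0 \iff A(B^n v) = 0 \iff B(B^n v) = 0.
    \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
  Let $g \in G(k[\e])$. By \S\ref{sub:dual}, we have $\theta(gXg^{-1})
  = gug^{-1}$, and $\theta$ is injective on $\NN(k[\e])$. Therefore
  \begin{equation*}
    gX = Xg \iff gu = ug.
  \end{equation*}
  Taking $g = u$ gives $uX = Xu$, so $\ad X$ and $\Ad u - 1$ commute.
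  Taking $g = 1 + \e Y$ with $Y \in \glie$ shows that $YX = XY$ if and
  only if $Yu = uY$, so $\ad X$ and $\Ad u - 1$ have the same kernel.
  Lemma \ref{lem:commuting} now gives \eqref{eq:kernels}, and the
  partitions agree by \eqref{eq:parts}.
\end{proof}

Conjugation does not change a partition. So the partitions also agree
whenever the class of $u$ corresponds under $\theta$ to the orbit of
$X$.

\subsection{Further remarks on the hypothesis}

The hypothesis on $\theta$ can be varied in two ways.

\begin{rem}
  The map in \cite[Theorem 10]{Mc02} is called a homeomorphism, but it
  is the isomorphism of \cite[Proposition 3]{Mc02}, so Theorem
  \ref{theorem:main} applies to it as it stands. For quasisimple $G$
  in very good characteristic one may even allow any equivariant
  \emph{bijection} $\theta$, at the price of one citation. Indeed, $X$
  and $u = \theta(X)$ then have the same reduced centralizer $C$. As
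  $u \in C$, the maps $\ad X$ and $\Ad u - 1$ commute. In very good
  characteristic centralizers are smooth \cite[Theorem 1.2]{BMRT10},
  which says that $\ker \ad X = \Lie(C) = \ker(\Ad u - 1)$. Thus Lemma
  \ref{lem:commuting} applies again.
\end{rem}

\begin{rem}
  One may also dispense with the existence theorem of
  \S\ref{sub:springer}. Let $G$ be connected and reductive, and let
  $\lambda:G \to \glie$ be an equivariant morphism with $d\lambda_1$
  injective. If the trace form of $\gl_N$ is nondegenerate on $\glie$,
  one such map sends $g$ to the orthogonal projection of $g-1$ on
  $\glie$; this is the construction of Bardsley and Richardson
  \cite{BR85}. We claim that \eqref{eq:kernels} holds for each
  unipotent $u$, with $X = \lambda(u)$.

  The set of points at which $d\lambda$ is injective is open, is
  stable under conjugation, and contains $1$. The class of $u$ has $1$
  in its closure, because a suitable co-character contracts the
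  unipotent radical of a Borel subgroup containing $u$. Hence
  $d\lambda_u$ is injective. For $g = 1 + \e Y$ with $Y \in \glie$,
  the point $gug^{-1}$ is a tangent vector at $u$, and $d\lambda_u$
  sends it to the tangent vector $gXg^{-1}$ at $X$. So $g$ fixes $u$
  exactly when it fixes $X$. Since $uXu^{-1} = \lambda(u) = X$, the
  claim follows from Lemma \ref{lem:commuting} as before.
\end{rem}

\section{Formal groups and tensor products}
\label{sec:formal}

In this section $k$ may be any field. The next statement is
\cite[Theorem 17]{Mc02}; we deduce it from Lemma \ref{lem:commuting}.

\begin{prop}
  \label{prop:tensor}
  Let $F \in k\pow{s,t}$ have constant term $0$ and linear part $as +
  bt$, where $ab \ne 0$. Let $\phi$ and $\psi$ be nilpotent
  endomorphisms of finite dimensional spaces $V$ and $W$. Then $F(\phi
  \tensor 1, 1 \tensor \psi)$ and $\phi \tensor 1 + 1 \tensor \psi$
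  have the same partition.
\end{prop}

\begin{proof}
  The series $F(s,0)$ vanishes to order $1$, so Weierstrass
  preparation gives $F = (s + f(t))E$ with $f \in tk\pow{t}$ and $E$ a
  unit of $k\pow{s,t}$. The linear coefficient of $f$ is $b/a$, so $f$
  is $t$ times a unit.

  It follows that $F(\phi \tensor 1, 1 \tensor \psi)$ and $\phi
  \tensor 1 + 1 \tensor f(\psi)$ commute and have the same kernel, and
  likewise for $f(\psi)$ and $\psi$. By Lemma \ref{lem:commuting} and
  \eqref{eq:parts}, the two maps in each pair are similar. Write
  $f(\psi) = h \psi h^{-1}$ with $h \in \GL(W)$. Then $1 \tensor h$
  conjugates $\phi \tensor 1 + 1 \tensor \psi$ to $\phi \tensor 1 + 1
  \tensor f(\psi)$, which finishes the proof.
\end{proof}

\begin{cor}[Fossum \cite{Fo89}]
  All 1-dimensional formal group laws $F$ over $k$ have representation
  rings with the same structure constants.
\end{cor}

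\begin{proof}
  By definition, these constants count the Jordan blocks of each size
  in $F(\phi \tensor 1, 1 \tensor \psi)$, where $\phi$ and $\psi$ are
  single Jordan blocks. Proposition \ref{prop:tensor} applies with
  $a=b=1$.
\end{proof}

\section{Minuscule Jordan blocks for $E_6$ and $E_7$}
\label{sec:minuscule}

Let $k$ again be algebraically closed. Since \eqref{eq:kernels} is an
equality of subspaces, we may intersect it with any subspace $M
\subset \glie$ stable under both $\ad X$ and $\Ad u$. The two maps
therefore have the same partition on $M$. This accounts for two cases
of a result that Lawther obtained by computation; see \cite[Corollary
1.2]{St16}.

\begin{cor}
  Let $H$ be simply connected, either of type $E_6$ with $p>3$ or of
  type $E_7$ with $p>5$. Let $(\rho,M)$ be a minuscule module of
  dimension $27$ or $56$, respectively. If $X \in \Lie(H)$ and $u \in
  H$ correspond under a Springer isomorphism for $H$, then $d\rho(X)$
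  and $\rho(u)$ have the same partition.
\end{cor}

\begin{proof}
  Let $G$ be simply connected of type $E_7$ or $E_8$, respectively.
  Then $p$ is very good for $G$, so $G$ has a Springer isomorphism
  $\theta$. Realize $H$ as the derived group of a Levi subgroup $L =
  C_G(S)$, where $S$ is a 1-dimensional torus. The module $M$ is then
  one of the weight spaces of $S$ on $\glie$; see \cite[\S2]{St16}.

  Passing to $S$-fixed points, $\theta$ restricts to an isomorphism
  $\NN \cap \Lie(L) \to \UU \cap L$. As $L/H$ is a torus, this is a
  Springer isomorphism for $H$. By a theorem of Serre
  \cite[Appendix]{Mc05}, any two Springer isomorphisms for $H$ induce
  the same bijection on classes. We may thus assume $u = \theta(X)$,
  and intersect \eqref{eq:kernels} with $M$.
\end{proof}

\begin{rem}
  The prime $5$ is good for $E_7$ but bad for $E_8$, and for this
  prime the conclusion fails. On the $56$-dimensional module, the
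  regular nilpotent and unipotent elements then have partitions
  $(23^2,10)$ and $(24,22,10)$; see \cite[\S1]{St16}.
\end{rem}

\end{document}
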